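\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\P}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Welschinger-type lower bounds over non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14N10, 14G20; Secondary 14T90, 14N35, 05D10.}
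\keywords{Welschinger invariants, local fields, tropical curves}

\begin{abstract}
Welschinger invariants force the existence of $d^{3d}e^{O(d)}$ real rational plane curves of degree $d$ through any $3d-1$ generic real points. Their quadratic refinements exist over $p$-adic fields, but have no signature there. We prove a lower bound of the same order over every complete discretely valued field, in any characteristic. It applies to all generic configurations whose valuations do not concentrate along twelve explicit directions. It holds in genus up to $d/100$, and extends to toric blow-ups of the plane. The main step is to show that, in large degree, every generic configuration in the tropical plane lies on factorially many tropical curves of multiplicity one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the existence statement in Welschinger's theory, over fields other than $\R$. Let $N_d$ be the number of complex rational plane curves of degree $d$ through $3d-1$ general points. When the points are real, a signed count of the real curves does not depend on the points \cite{Wel}. Itenberg, Kharlamov and Shustin showed that this count is positive, and that its logarithm is $3d\log d+O(d)$, just like that of $N_d$ \cite{IKS03,IKS04}. So every generic real configuration lies on very many real rational curves.

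Kass, Levine, Solomon and Wickelgren extended the invariance to perfect fields of characteristic not $2$ or $3$, with quadratic forms in place of integers \cite{KLSW}. Brugall\'e, Rau and Wickelgren conjectured that these forms are determined by the real counts, and proved it for rational del Pezzo surfaces of degree at least $6$ \cite{BRW}. The lower bound does not extend along with the invariance. Over $\R$ it comes from the signature, whereas the Witt ring of a $p$-adic field is finite. This leaves the question that the real invariants were designed to answer: how many of the interpolating curves must be defined over the ground field?

\medskip
Let $K$ be a field that is complete for a discrete valuation $v\colon K^*\to\Z$, such as $\Q_p$, $\mathbb F_q((t))$ or $\C((t))$. Fix a degree $d$ and a genus $g$, set $n=3d-1+g$, and let $P=(p_1,\dots,p_n)$ be a configuration in $(K^*)^2\subset\P^2(K)$. We denote by $N_K(P;d,g)$ the number of geometrically integral plane curves of degree $d$ and geometric genus $g$ which contain $P$ and are defined over $K$.

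We call $P$ \emph{generic} if every integral curve over $\overline K$ of degree at most $d$ and geometric genus at most $g$ which contains $P$ has degree $d$ and is smooth at the points of $P$. Integral plane curves of degree $d'$ and genus $g'$ move in families of dimension at most $3d'-1+g'$, by Zariski's theorem and its extension to positive characteristic \cite{Tyo13}. Hence all configurations outside a proper Zariski closed subset are generic.

For $p=(x,y)$ set $\trop(p)=(-v(x),-v(y))\in\Z^2$. We call a pair of points of $\R^2$ \emph{special} if they lie on a line whose slope is one of
\begin{equation}\label{eq:slopes}
0,\ 1,\ \infty,\qquad -1,\ \tfrac12,\ 2,\qquad -2,\ -\tfrac12,\ \tfrac13,\ \tfrac23,\ \tfrac32,\ 3 .
\end{equation}
In particular two equal points form a special pair. The three groups of slopes belong to the one-parameter subgroups of the torus whose closures are lines, conics and cubics.

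\begin{theorem}\label{thm:main}
There are absolute constants $\epsilon,c>0$ and $d_0$ with the following property. Let $K$ be any complete discretely valued field, let $d\ge d_0$ and $0\le g\le d/100$, and let $P$ be a generic configuration of $n=3d-1+g$ points of $(K^*)^2$. Suppose that at most $\epsilon n^2$ of the pairs $\trop(p_i),\trop(p_j)$ with $i<j$ are special. Then
\[
N_K(P;d,g)\ \ge\ (cd)^{3d-1+g}.
\]
\end{theorem}

In characteristic $0$, a general configuration satisfying the hypothesis therefore has
\[
\log N_K(P;d,0)=3d\log d+O(d)=\log N_d+O(d),
\]
which is the logarithmic equivalence of \cite{IKS04} with $\R$ replaced by $K$. The theorem also covers characteristics $2$ and $3$ and positive genus, where the invariants of \cite{KLSW} are not defined. The hypothesis involves only the valuations of the points, and these may stay bounded as $d$ grows. For example, it holds when the $\trop(p_i)$ are evenly spread over a square grid of fixed, sufficiently large size. Theorem~\ref{thm:blowup} gives the analogous statement for every ample class on the blow-up of $\P^2$ at up to three torus-fixed points.

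We deduce Theorem~\ref{thm:main} from a statement about tropical curves. The multiplicity in it is that of Mikhalkin \cite{Mik}.

\begin{theorem}\label{thm:trop}
Let $\epsilon,c,d,g,n$ be as above, and let $a_1,\dots,a_n\in\R^2$ be points with at most $\epsilon n^2$ special pairs. Then at least $(cd)^n$ connected parametrized tropical curves of degree $d$, genus $g$ and multiplicity one pass through $a_1,\dots,a_n$. They are pairwise non-isomorphic as graphs with $n$ labelled points.
\end{theorem}

A generic configuration in $\R^2$ has no special pairs, so Theorem~\ref{thm:trop} applies to all of them. For vertically stretched configurations, curves of multiplicity one are visible in the lattice path and floor diagram algorithms \cite{Mik,IKS03,IKS04,BM}. The difficulty is to pass to other configurations. Signed and refined tropical counts are invariant \cite{IKS09,IM}, but the number of curves of multiplicity one is not. For rational cubics, for instance, it can be $8$ or $9$.

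Our proof uses no invariant. By the Erd\H os--Szekeres argument \cite{ES}, most of the points can be divided into monotone chains of bounded length, and in factorially many ways. Each chain carries a tropical curve made of pieces similar to the floors of \cite{BM}. We show that this curve can be made to send out rays in directions of our choice. These rays connect the chains to each other and pick up the remaining points, wherever they lie. Using flexible pieces to take in an arbitrary remainder is the idea of the absorbing method in extremal combinatorics, see \cite{RRS}.

\medskip
The result falls short of a complete analogue of the real theorem in two ways. The threshold $d_0$ is enormous, and configurations whose valuations concentrate along the slopes \eqref{eq:slopes} are not covered. Some hypothesis is unavoidable in a statement about all fields $K$, see Remark~\ref{rem:necessary}. We do not know whether it can be dropped for a fixed local field and large $d$.

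\subsection*{Plan of the paper}
In Section~\ref{sec:webs} we describe the tropical curves that we use, and lift them to curves over $K$. Section~\ref{sec:chains} constructs the curves carried by a chain and the links between them. We assemble and count these pieces in Section~\ref{sec:count}, where the theorems are proved.

\section{Webs}\label{sec:webs}

\subsection{Tropical curves of multiplicity one}
A tropical curve through generic points can be oriented from the points towards its ends \cite{Mik}. We take this description as a definition.

\begin{definition}
A \emph{web} on points $a_1,\dots,a_n\in\R^2$ is the result of the following procedure. Draw a line of rational slope through each $a_i$, and view it as two rays with origin $a_i$ and opposite primitive directions. Then perform finitely many \emph{merges}. A merge takes two rays whose directions $u,u'$ form a basis of $\Z^2$ and which cross at a point $w$ different from both origins. It cuts them at $w$, so that they become bounded edges, and adds a ray with origin $w$ and direction $u+u'$.
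\end{definition}

We regard a web as an abstract graph with a map to the plane. Its vertices are the $n$ labelled points and the merges. Other crossings and overlaps are ignored, and the $a_i$ need not be distinct. A web is a parametrized tropical curve of multiplicity one through the $a_i$.

The \emph{class} of a web is the multiset $\Delta$ of directions of its rays, and $|\Delta|$ denotes their number. These directions sum to zero. A web with $\mu$ merges has $n+\mu$ vertices, $2\mu$ bounded edges and $2n-\mu$ rays. If it is connected, its \emph{genus} $g$ is its first Betti number, and
\begin{equation}\label{eq:euler}
\mu=n-1+g,\qquad n=|\Delta|-1+g.
\end{equation}
We use the notation
\begin{gather*}
e_1=(-1,0),\qquad e_2=(0,-1),\qquad e_3=(1,1),\\
L=\{e_1,e_2,e_3\},\qquad L'=\{-e_1,-e_2,-e_3\},\qquad F_i=\{e_i,-e_i\},
\end{gather*}
and write unions of multisets additively. A web has \emph{degree $d$} if its class is $dL$. The group $\mathfrak S_3\subset\mathrm{GL}_2(\Z)$ which permutes $e_1,e_2,e_3$ takes webs to webs.

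\subsection{Lifting}
The next proposition is a case of the correspondence theorems \cite{Mik,NS,Tyo12}, and the method is standard. We give a proof because we need it over $K$ itself, in every characteristic, and without any genericity of the valuations.

\begin{proposition}\label{prop:lift}
Let $p_1,\dots,p_n\in(K^*)^2$, and let $\Gamma$ be a connected web of genus $g$ on the points $a_i=\trop(p_i)$. Then there exist a smooth, projective, geometrically connected curve $C$ of genus $g$ over $K$, distinct points $\sigma_1,\dots,\sigma_n$ and $\sigma_\rho$ in $C(K)$, where $\rho$ runs over the rays of $\Gamma$, and functions $f_1,f_2\in K(C)^*$ with the following properties.
\begin{enumerate}
\item We have $(f_1,f_2)(\sigma_i)=p_i$ for all $i$.
\item If $\rho$ has direction $u$, then the pair of orders of $f_1,f_2$ at $\sigma_\rho$ is $-u$. The functions have no other zeros or poles.
\item The dual graph of the stable reduction of $(C,\sigma_i,\sigma_\rho)$ is $\Gamma$, with one more leg attached to each labelled vertex.
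\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the valuation ring, $\pi$ a uniformizer and $\kappa$ the residue field. Let $V$ be the set of merges and $E$ the set of bounded edges, so that $|E|=2|V|$. An edge $\eta$ runs from a vertex $\eta^-$ to a merge $\eta^+$ in a primitive direction $u_\eta$. Two lines through lattice points whose directions form a basis of $\Z^2$ meet in a lattice point. By induction all vertices lie in $\Z^2$, and $\eta$ has an integral lattice length $\ell_\eta\ge1$.

\emph{A family of curves.}
Take a copy $C_w$ of $\P^1_\kappa$ for each vertex $w$, and glue these at rational points according to $E$. Add a rational marked point for each ray, and one on the component of each $a_i$. Every component now has three special points, so we obtain a stable curve $C_0$ of genus $g$. Its universal deformation over $R$ has base $R[[q_\eta:\eta\in E]]$, and formal equation $zz'=q_\eta$ at the node $\eta$ \cite{DM,Knu}.

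Let $A$ be the $\pi$-adic completion of $R[t_\eta^{\pm1}:\eta\in E]$. Let $\mathcal C\to\Spec A$ be the pullback of the universal deformation by $q_\eta\mapsto t_\eta\pi^{\ell_\eta}$, with its sections $\sigma_i$ and $\sigma_\rho$. It is smooth where $\pi\ne0$, and its reduction modulo $\pi$ is $C_0\times\Gm^E$. We write $\mathcal C_w=C_w\times\Gm^E$.

\emph{Two line bundles.}
Fix $k\in\{1,2\}$, and let $\phi$ be minus the $k$-th coordinate of the map $\Gamma\to\R^2$. Let $m_\eta$ and $m_\rho$ be the slopes of $\phi$ along the oriented edges and rays. Consider the divisor
\[
D_k=\sum_w\phi(w)\,\mathcal C_w+\sum_\rho m_\rho\,\sigma_\rho
\]
on $\mathcal C$. At the node $\eta$, let $z$ be the coordinate which restricts to a local parameter of $C_{\eta^-}$. Since $\phi(\eta^+)=\phi(\eta^-)+m_\eta\ell_\eta$, the divisor has the local equation
\begin{equation}\label{eq:node}
\pi^{\phi(\eta^-)}z^{m_\eta}=t_\eta^{m_\eta}\,\pi^{\phi(\eta^+)}(z')^{-m_\eta}.
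\end{equation}
So $D_k$ is Cartier. Set $\mathcal L_k=\mathcal O(-D_k)$. The $k$-th coordinate of $p_i$ has valuation $\phi(a_i)$, and hence trivializes $\sigma_i^*\mathcal L_k$.

The outgoing slopes of $\phi$ at a vertex $w$ sum to zero. So there is a function $h_w\in\kappa(C_w)^*$ which has these slopes as its orders at the corresponding special points, and has no other zeros or poles. Then $s_w=h_w\pi^{\phi(w)}$ trivializes $\mathcal L_k$ on $\mathcal C_w$. For $w=a_i$ we scale $h_w$ so that $s_w$ agrees with the trivialization along $\sigma_i$. By \eqref{eq:node}, at the node $\eta$ we have
\begin{equation}\label{eq:ratio}
s_{\eta^-}/s_{\eta^+}\in\kappa^*\cdot t_\eta^{m_\eta}.
\end{equation}

Let $\mathcal J\to\Spec A$ be the group scheme of line bundles which have degree $0$ on each component of each fibre and are trivialized along $\sigma_1,\dots,\sigma_n$. It is an extension of $\Pic^0_{\mathcal C/A}$ by a torus, so it is smooth and separated \cite[Theorem 9.4/1]{BLR}. The pair $(\mathcal L_1,\mathcal L_2)$ is a section of $\mathcal J\times_A\mathcal J$. We look for an $R$-point of $\Spec A$ at which it vanishes.

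\emph{Reduction modulo $\pi$.}
Modulo $\pi$, the group $\mathcal J$ is the constant torus $J=\Gm^E/\Gm^V$. Here $\Gm^E$ records the gluing at the nodes, and $\Gm^V$ rescales the trivializations on the components of the merges. By \eqref{eq:ratio}, our section reduces to a translate of a homomorphism $\Gm^E\to J\times J$. Up to sign, the induced map on cocharacters is
\[
\Z^E\longrightarrow(\Z^2)^E/(\Z^2)^V,\qquad(\lambda_\eta)\longmapsto(\lambda_\eta u_\eta).
\]
This map is bijective if, for every $(b_\eta)\in(\Z^2)^E$, the system
\[
b_\eta=\lambda_\eta u_\eta+\xi_{\eta^-}-\xi_{\eta^+},\qquad\eta\in E,
\]
has a unique solution with $\lambda_\eta\in\Z$, $\xi_w\in\Z^2$, and $\xi_w=0$ at the labelled vertices. Solve it in the order in which the merges were made. At a merge $w$ with incoming edges $\eta$ and $\theta$, the vectors $\xi_{\eta^-}$ and $\xi_{\theta^-}$ are already known. The difference of the two equations determines $\lambda_\eta$ and $\lambda_\theta$, because $u_\eta,u_\theta$ is a basis of $\Z^2$. Either equation then determines $\xi_w$.

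\emph{Conclusion.}
The reduced section is therefore an isomorphism $\Gm^E\to J\times J$, and it vanishes at exactly one point $\bar t\in(\kappa^*)^E$. Near $\bar t$, the vanishing of $(\mathcal L_1,\mathcal L_2)$ is given by $|E|$ equations whose reductions form a regular system of parameters. By Hensel's lemma they have a solution $t\in(R^*)^E$. On the fibre of $\mathcal C$ over $t$, each $\mathcal L_k$ has a nowhere vanishing section $f_k$ which extends the trivializations along the $\sigma_i$. Its generic fibre $C$ has all the required properties.
\end{proof}

\section{Chains}\label{sec:chains}

In this section $x$ and $y$ are the coordinates of $\R^2$. We fix an integer $Q\ge1$. For the projective plane, only $Q=1$ is needed.

\subsection{Finding chains}
A vector is \emph{$Q$-special} if it is a real multiple of some $e_i$, or of some $je_i-e_{i'}$ with $i\neq i'$ and $1\le j\le Q+1$. A pair of points is $Q$-special if their difference is. For $Q=1$ this gives the slopes \eqref{eq:slopes}.

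The group $\mathfrak S_3\times\{\pm1\}$ is dihedral of order $12$, and one of its chambers is
\[
\{x>0,\ x+y<0\},
\]
spanned by $e_2$ and $e_2-e_1$. The lines of slopes $-2,\dots,-(Q+1)$ cut this chamber into $Q+1$ open convex cones, which we call \emph{standard}. Let $\Sigma$ be the set of their $6(Q+1)$ images under $\mathfrak S_3$. Up to sign, every vector which is not $Q$-special lies in a cone of $\Sigma$.

\begin{definition}
A \emph{chain} is a sequence of points $b_1,\dots,b_m$ such that all differences $b_j-b_i$ with $i<j$ lie in one cone $\tau\in\Sigma$. It is \emph{standard} if $\tau$ is standard.
\end{definition}

\begin{lemma}\label{lem:ES}
Any $m^{6(Q+1)}$ points without a $Q$-special pair contain a chain of $m$ points.
\end{lemma}

\begin{proof}
For a point $a$ and $\tau\in\Sigma$, let $\ell_\tau(a)$ be the largest number of points in a chain with cone $\tau$ that ends at $a$. If $b-a\in\tau$, then $\ell_\tau(b)>\ell_\tau(a)$ by convexity of $\tau$. So the map $a\mapsto(\ell_\tau(a))_{\tau\in\Sigma}$ is injective. If there were no chain of $m$ points, it would take at most $(m-1)^{6(Q+1)}$ values.
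\end{proof}

\subsection{Blocks}
Consider a standard chain with cone $\tau$. Along it, $x$ increases strictly, while $y$ and $x+y$ decrease strictly. Let $a$ precede $b$ in the chain, and let $k\ge0$ be an integer such that $kx+y$ is negative on $\tau$. This always holds for $k=0,1$. Since $kx+y$ is constant on lines of slope $-k$, the following two merges are possible.
\begin{enumerate}
\item[(F)] A ray of direction $(1,-k)$, whose origin is $a$ or lies vertically above $a$, merges with the upward ray from $b$. The new ray has direction $(1,1-k)$ and its origin lies vertically above $b$.
\item[(B)] A ray of direction $(-1,k)$, whose origin is $b$ or lies vertically below $b$, merges with the downward ray from $a$. The new ray has direction $(-1,k-1)$ and its origin lies vertically below $a$.
\end{enumerate}

\begin{example}\label{ex:head}
Draw a horizontal line through the first point of the chain and a vertical line through the second, and apply (F). The result is a tropical line, in which the downward ray from the second point is uncut. We call it the \emph{head} of the chain.
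\end{example}

Suppose that a web has been built on the chain up to a point $o$, and that it contains the uncut downward ray from $o$. Let $b_1,\dots,b_r$ be the next points. A \emph{block} is an extension of the web to these points by $r$ merges, such that:
\begin{itemize}
\item the downward ray from $o$ is merged, and no other old ray is;
\item all the new points are connected to $o$;
\item the line through $b_r$ is vertical, and its downward ray is uncut;
\item all the new vertices lie in the axis-parallel rectangle with opposite corners $o$ and $b_r$.
\end{itemize}
The \emph{class} of the block is the multiset of directions of the new rays other than the downward ray from $b_r$. It has $r$ elements. Consecutive blocks combine into a block, and their classes add.

\begin{lemma}\label{lem:blocks}
For any $o$ followed by enough points, there are blocks of each of the classes $F_1$, $F_3$, $L'$, and $L+qF_2$ with $0\le q\le Q$.
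\end{lemma}

\begin{proof}
The first three blocks have one non-vertical line. We apply (B) to its left ray and (F) to its right ray, as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
\text{class}&\text{slopes at }b_1,b_2,\dots&\text{left ray}&\text{right ray}\\ \hline
F_1&-1,\ \infty&(-1,1)\to(-1,0)&(1,-1)\to(1,0)\\
F_3&0,\ \infty&(-1,0)\to(-1,-1)&(1,0)\to(1,1)\\
L'&\infty,\ -1,\ \infty&(-1,1)\to(-1,0)\to(-1,-1)&(1,-1)\to(1,0)\\ \hline
\end{array}
\]
In the last row, the upward ray from $b_1$ supplies the direction $-e_2$.

For $L+qF_2$, let $j$ be the largest integer in $[1,q+1]$ such that $jx+y$ is negative on $\tau$. Draw lines through the next $2q+3$ points with the slopes
\[
\underbrace{\infty,\dots,\infty}_{j-1},\quad
\underbrace{-j,\ -j-1,\ -j,\ \dots,\ -j}_{2(q+1-j)+1},\quad
\underbrace{\infty,\dots,\infty}_{j+1}.
\]
Apply (B) $j$ times to the left ray of the first middle point. This uses the downward rays from $b_{j-1},\dots,b_1,o$, and turns the direction $(-1,j)$ into $e_1$. Apply (F) $j+1$ times to the right ray of the last middle point. This turns the direction $(1,-j)$ into $e_3$.

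If there are several middle points, then $j\le q$. The form $(j+1)x+y$ does not vanish on $\tau$, so it is positive there by the choice of $j$. Hence the difference of two consecutive points is a combination of $(1,-j)$ and $(1,-j-1)$ with positive coefficients. The right ray of each middle point thus crosses the left ray of the next one, and we merge them. The new rays have directions $-e_2$ and $e_2$ alternately, each $q+1-j$ times.

Altogether we have made $2q+3$ merges. We have obtained one ray in each of the directions $e_1$ and $e_3$, together with $q$ upward rays and $q+2$ downward rays, one of which starts at the last point. So the class is $L+qF_2$.

In all cases the bounded edges are vertical or have non-positive slope. A merge (F) or (B) therefore lies in the rectangle spanned by the point where the non-vertical line started and the point whose vertical ray it uses. A merge between two middle points lies in the rectangle that they span. This gives the last condition on blocks.
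\end{proof}

Call a multiset $N$ \emph{admissible} if it is empty, or if it is a sum of copies of $L,L',F_1,F_2,F_3$ in which $L$ occurs at least once and each $F_i$ at most $Q$ times. By Lemma~\ref{lem:blocks}, every non-empty admissible $N$ is the class of a block on $|N|$ points. Admissibility is invariant under $\mathfrak S_3$. So the same holds on any chain, once we transport the notions of head, block and downward ray by the element of $\mathfrak S_3$ which makes the chain standard.

\subsection{Links}
The kernels of the three linear forms $x$, $y$, $x-y$ are the lines $\R e_i$. These forms are permuted up to sign by $\mathfrak S_3$, and are strictly monotone along every chain. The \emph{box} of two points $o,b$ is the set where each of the three forms lies between its values at $o$ and $b$, endpoints included. In a standard chain it is the rectangle with corners $o$ and $b$. So in any chain, the new vertices of a block lie in the box of $o$ and $b_r$.

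A \emph{window} is a sequence $b_1,\dots,b_{35}$ of consecutive points of a chain, preceded by a point $b_0$. For $0\le j\le5$, let $B_j$ be the box of $b_{6j}$ and $b_{6j+5}$. Each of the three forms maps these six boxes to six disjoint intervals.

Given $j$ and $i\in\{1,2,3\}$, put a block of class $L+F_i$ on $b_{6j+1},\dots,b_{6j+5}$. Fill the $6j$ points before it and the $30-6j$ points after it with blocks of class $L$. Exactly one of the new rays has a direction outside $L$. This ray has direction $-e_i$ and its origin lies in $B_j$. We say that the window \emph{emits} it.

A single point $a$ can also emit a ray of direction $-e_i$, for any $i$. We draw the line $a+\R e_i$, whose other ray has its direction in $L$.

\begin{lemma}\label{lem:link}
Take two windows in arbitrary chains, or a window and an arbitrary point. Then one can choose their emitted rays so that these merge into a ray with direction in $L$.
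\end{lemma}

\begin{proof}
Given two families of six disjoint intervals, at most $11$ pairs of intervals meet. Indeed, order the non-empty intersections from left to right. At each step neither index decreases and at least one increases. As $3\cdot11<36$, there are boxes $B$ and $B'$ of the two windows whose images under each of the three forms are disjoint. For a window and a point $a$, set $B'=\{a\}$. Then at most three of the six boxes $B$ fail to have this property.

The convex set $B'-B$ avoids the three lines $\R e_i$. It thus lies in one of the six open cones that they cut out. Such a cone is spanned by $-e_i$ and $e_{i'}$ for some $i\ne i'$. Emit a ray of direction $-e_i$ with origin $w\in B$, and a ray of direction $-e_{i'}$ with origin $w'\in B'$. We have $w'-w=-se_i+s'e_{i'}$ with $s,s'>0$, so the rays cross at
\[
w-se_i=w'-s'e_{i'}.
\]
Their directions form a basis of $\Z^2$, and $-e_i-e_{i'}$ belongs to $L$.
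\end{proof}

\section{Lower bounds}\label{sec:count}

\subsection{Counting webs}

\begin{proposition}\label{prop:count}
For all integers $Q,b\ge1$ there are $\epsilon,c>0$ and $M_0$ with the following property. Let $M\ge M_0$ and $0\le g\le2M/5$, and let $N_1,\dots,N_M$ be admissible multisets with $|N_i|\le b$. Set
\[
\Delta=(36M+1-g)L+N_1+\dots+N_M,\qquad n=|\Delta|-1+g.
\]
Let $a_1,\dots,a_n\in\R^2$ have at most $\epsilon n^2$ pairs that are $Q$-special. Then they carry at least $(cn)^n$ connected webs of class $\Delta$ and genus $g$, pairwise non-isomorphic as graphs with $n$ labelled vertices.
\end{proposition}

\begin{proof}
\emph{A pattern.}
Start with a path on vertices $1,\dots,M$, and double the edge between $2i-1$ and $2i$ for $1\le i\le g$. Attach leaves until each of the $M$ vertices is trivalent. The resulting graph $H$ is connected, has first Betti number $g$, and has $S=M+2-2g$ leaves. We have
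\[
S+\sum_{i=1}^M(107+|N_i|)=108M+2-2g+\sum_{i=1}^M|N_i|=n .
\]
Moreover $S\ge M/5\ge\delta n$, where $\delta=1/(5(110+b))$.

An \emph{arrangement} is a partition of the $n$ labelled points, indexed by the vertices of $H$, such that each leaf receives a single point and vertex $i$ receives a chain of $107+|N_i|$ points.

\emph{Each arrangement gives a web.}
Divide the $i$-th chain into its first two points, three windows, and its last $|N_i|$ points. Assign the three windows to the three edges of $H$ at the vertex $i$. Put the head on the first two points and a block of class $N_i$ on the last ones. For each edge of $H$, apply Lemma~\ref{lem:link} to the windows or points at its two ends.

The choices for different edges do not interfere. Each window uses only the downward ray from the point before it, and leaves the downward ray from its last point uncut.

Each chain carries a connected web with one merge fewer than points, that is, a tree. The links join these trees and the single points according to $H$. So the whole web is connected of genus $g$. Apart from those counted by the $N_i$, its rays have directions in $L$ and sum to zero, so they form a multiple of $L$. By \eqref{eq:euler} the web has $n+1-g=|\Delta|$ rays. Hence its class is $\Delta$.

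\emph{There are many arrangements.}
Set $T=(107+b)^{6(Q+1)}$ and $\epsilon=(\delta/2T)^2$, and take $M_0=5T$. We choose the chains one after the other. At each step the set $X$ of unused labels has $|X|\ge S\ge\max(T,\delta n)$. A random $T$-element subset of $X$ contains a $Q$-special pair with probability at most
\[
\epsilon n^2\binom T2\Big/\binom{|X|}2\le\epsilon n^2\,\frac{T^2}{|X|^2}\le\frac14 .
\]
By Lemma~\ref{lem:ES}, every other $T$-element subset contains a chain of the required size $m\le107+b$. Double counting shows that the number of such chains in $X$ is at least
\[
\frac12\binom{|X|}m\Big/\binom Tm\ \ge\ \frac12\Big(\frac{|X|}T\Big)^m\ \ge\ \Big(\frac{\delta n}{2T}\Big)^m .
\]
The remaining points can be assigned to the leaves in $S!\ge(S/3)^S\ge(\delta n/2T)^S$ ways. So there are at least $(\delta n/2T)^n$ arrangements.

\emph{Few arrangements give the same graph.}
Encode an arrangement by a list of the $n$ labels. The list contains the first chain, the leaves attached to it, the second chain, the leaves attached to it, and so on. Two consecutive entries lie in a connected part of the web made of at most two chains, their leaves and the links between them. Their distance in the graph is therefore bounded in terms of $b$.

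A web has valence at most $3$. Once the labelled graph is known, each entry after the first thus has at most $C$ possible values, where $C$ depends only on $b$. So a labelled graph arises from at most $nC^n\le(2C)^n$ arrangements. The proposition follows with $c=\delta/(4TC)$.
\end{proof}

\subsection{The projective plane}

\begin{proof}[Proof of Theorem~\ref{thm:trop}]
Write $d-1+g=36M+j$ with $0\le j\le35$. Then $M\ge d/36-1$, so for large $d$ we have $M\ge M_0$ and $g\le d/100\le2M/5$. Apply Proposition~\ref{prop:count} with $Q=1$, $b=105$, $N_M=jL$ and all other $N_i$ empty. The class $\Delta$ is then $dL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lift each of these webs on the points $\trop(p_i)$ by Proposition~\ref{prop:lift}. We get a morphism $(f_1:f_2:1)\colon C\to\P^2_K$ under which each coordinate line pulls back to $d$ of the points $\sigma_\rho$. Its image is geometrically integral, is defined over $K$ and contains $P$. It has degree dividing $d$ and geometric genus at most $g$. As $P$ is generic, the image has degree $d$ and is smooth at the $p_i$. So the morphism is birational, and the image is counted by $N_K(P;d,g)$.

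The image determines $C$ as its normalization. It determines $\sigma_i$ as the only point over $p_i$, and the set of the $\sigma_\rho$ as the preimage of the coordinate lines. By uniqueness of stable reduction, it determines the web as a labelled graph. Hence our $(cd)^n$ webs give distinct curves.
\end{proof}

\begin{remark}\label{rem:necessary}
The hypothesis on the valuations cannot be omitted, in any degree $d\ge3$. The variety of rational plane curves of degree $d$ with $3d-1$ marked points is irreducible. By Hilbert's irreducibility theorem, there is a generic configuration in $(\Q^*)^2$ whose $N_d>1$ rational curves form a single Galois orbit. None of them is defined over $K=\Q((t))$. Here all the points $\trop(p_i)$ coincide.
\end{remark}

\subsection{Toric blow-ups of the plane}
Let $X$ be the blow-up of $\P^2_K$ at up to three torus-fixed points. Its boundary divisors correspond to the directions $e_1,e_2,e_3$ and to the $-e_i$ for $i$ in a subset $I\subset\{1,2,3\}$. We identify a nef class with the multiset which records its intersection numbers with these divisors. This identifies nef classes with the multisets of these directions that sum to zero. Removing pairs of opposite vectors shows that each of them is a sum of copies of $L$, of the $F_i$ with $i\in I$, and of $L'$ if $|I|=3$.

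Let $\Delta$ be an ample class. We call a configuration $P$ of $n=-K_X\cdot\Delta-1+g$ points \emph{generic} if the following holds. Any integral curve over $\overline K$ through $P$ which avoids the torus-fixed points, has geometric genus at most $g$, and has class $\Delta/e$ for an integer $e\ge1$, has class $\Delta$ and is smooth at $P$. By the dimension bound of \cite{Tyo13}, this again holds outside a proper closed subset.

\begin{theorem}\label{thm:blowup}
For every ample class $D$ on $X$ there are $\epsilon,c>0$ and integers $Q,m_0$, independent of $K$, with the following property. Let $m\ge m_0$ and $0\le g\le\epsilon m$. Let $P$ be a generic configuration of $n=-mK_X\cdot D-1+g$ points of $(K^*)^2$ such that $\trop(P)$ has at most $\epsilon n^2$ pairs that are $Q$-special. Then at least $(cm)^n$ geometrically integral curves of class $mD$ and geometric genus $g$ through $P$ are defined over $K$.
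\end{theorem}

\begin{proof}
Choose $k$ such that $kD-37L$ is nef, and write $m=kM+m'$ with $k\le m'<2k$. For $\epsilon$ small and $m$ large we have $g\le2M/5$. Start with $N_i=kD-36L$ for $1\le i\le M$. Add $L$ to each of $N_1,\dots,N_g$, and add $m'D-L$ to $N_M$. Then
\[
(36M+1-g)L+N_1+\dots+N_M=mD .
\]
Each $N_i-L$ is nef, and $|N_i|$ is bounded by an integer $b$ depending only on $D$. So the $N_i$ are admissible for $Q=b$, and Proposition~\ref{prop:count} applies.

Proposition~\ref{prop:lift} lifts each of the resulting webs to a morphism $C\to X$ through $P$. This morphism avoids the torus-fixed points, and its intersection numbers with the boundary divisors are those of $mD$. As in the proof of Theorem~\ref{thm:main}, it is birational onto its image, and the image determines the labelled graph.
\end{proof}

\begin{thebibliography}{KLSW23}

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

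\bibitem[BM09]{BM}
E.~Brugall\'e and G.~Mikhalkin, Floor decompositions of tropical curves: the planar case, \emph{Proceedings of G\"okova Geometry-Topology Conference 2008} (2009), 64--90.

\bibitem[BRW25]{BRW}
E.~Brugall\'e, J.~Rau and K.~Wickelgren, Welschinger--Witt invariants, arXiv:2509.04172.

\bibitem[DM69]{DM}
P.~Deligne and D.~Mumford, The irreducibility of the space of curves of given genus, \emph{Publ. Math. IH\'ES} 36 (1969), 75--109.

\bibitem[ES35]{ES}
P.~Erd\H os and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem[IKS03]{IKS03}
I.~Itenberg, V.~Kharlamov and E.~Shustin, Welschinger invariant and enumeration of real rational curves, \emph{Int. Math. Res. Not.} (2003), 2639--2653.

\bibitem[IKS04]{IKS04}
I.~Itenberg, V.~Kharlamov and E.~Shustin, Logarithmic equivalence of Welschinger and Gromov--Witten invariants, \emph{Russian Math. Surveys} 59 (2004), 1093--1116.

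\bibitem[IKS09]{IKS09}
I.~Itenberg, V.~Kharlamov and E.~Shustin, A Caporaso--Harris type formula for Welschinger invariants of real toric Del Pezzo surfaces, \emph{Comment. Math. Helv.} 84 (2009), 87--126.

\bibitem[IM13]{IM}
I.~Itenberg and G.~Mikhalkin, On Block--G\"ottsche multiplicities for planar tropical curves, \emph{Int. Math. Res. Not.} (2013), 5289--5320.

\bibitem[KLSW23]{KLSW}
J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, A quadratically enriched count of rational curves, arXiv:2307.01936.

\bibitem[Knu83]{Knu}
F.~Knudsen, The projectivity of the moduli space of stable curves, II, \emph{Math. Scand.} 52 (1983), 161--199.

\bibitem[Mik05]{Mik}
G.~Mikhalkin, Enumerative tropical algebraic geometry in $\R^2$, \emph{J. Amer. Math. Soc.} 18 (2005), 313--377.

\bibitem[NS06]{NS}
T.~Nishinou and B.~Siebert, Toric degenerations of toric varieties and tropical curves, \emph{Duke Math. J.} 135 (2006), 1--51.

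\bibitem[RRS06]{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem[Tyo12]{Tyo12}
I.~Tyomkin, Tropical geometry and correspondence theorems via toric stacks, \emph{Math. Ann.} 353 (2012), 945--995.

\bibitem[Tyo13]{Tyo13}
I.~Tyomkin, On Zariski's theorem in positive characteristic, \emph{J. Eur. Math. Soc.} 15 (2013), 1783--1803.

\bibitem[Wel05]{Wel}
J.-Y.~Welschinger, Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry, \emph{Invent. Math.} 162 (2005), 195--234.

\end{thebibliography}

\end{document}
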